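# Robust Sylvester–Gallai theorems for polynomials via generic plane sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peleg and Shpilka proved that a δ-robust Sylvester–Gallai configuration of irreducible quadratic polynomials spans a space of dimension $O(\delta^{-16})$. We show that the exact order is $\Theta(\delta^{-2})$. For homogeneous irreducible quadratics we prove their conjectured bound $O(1/\delta)$ for configurations of size at least $\delta^{-1-\varepsilon}$, and prove it up to a sublogarithmic factor for all sizes. We also treat every degree $d$, under a weaker incidence hypothesis. The transcendence degree is then $O(d^6/\delta)$, which is optimal in $\delta$, and the linear dimension is at most $(600d^5/\delta)^d$.

## 1. Introduction

Throughout, $\mathcal F$ is a set of $m$ pairwise non-proportional irreducible polynomials in $\mathbb C[x_1,\dots,x_n]$, and $0<\delta\le1$. A *form* is a homogeneous polynomial. Two distinct members $F,G\in\mathcal F$ are

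- *radical partners* if some third member of $\mathcal F$ vanishes on their common zero set $Z(F,G)$;
- *product partners* if every point of $Z(F,G)$ is a zero of some third member, which may depend on the point.

We call $\mathcal F$ a *δ-radical* (respectively *δ-product*) *configuration* if every member has at least $\delta m$ partners of that kind. Every δ-radical configuration is a δ-product configuration. The δ-radical configurations are the "δ-PSG configurations" of [PS].

### Previous results

**Degree one.** Barak, Dvir, Wigderson and Yehudayoff [BDWY] proved $\dim\operatorname{span}\mathcal F=O(\delta^{-2})$. Dvir, Saraf and Wigderson [DSW] obtained the optimal order $O(1/\delta)$.

**Degree two.** Building on Shpilka [Sh], Peleg and Shpilka [PS] proved the bound $O(\delta^{-16})$ for δ-radical configurations of irreducible quadratics, and conjectured $O(1/\delta)$. Their statement does not require homogeneity, although their proof works with forms. Independently, Garg, Oliveira and Sengupta [GOS1] proved $O(\delta^{-54})$ for forms of degree at most two. These are the best bounds I know of.

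**Higher degree.** Suppose all pairs are partners and the members are forms of degree at most $d$. Oliveira and Sengupta [OS] bounded the dimension by a function $\lambda(d)$ in the radical case, confirming a conjecture of Gupta [Gu]. Garg, Oliveira and Sengupta [GOS2] did the same in the product case. These functions arise from iterated Ananyan–Hochster constructions. I know of no earlier bound polynomial in $1/\delta$ for any $d\ge3$, and no earlier bound on the transcendence degree polynomial in $d$.

### New results

**Theorem 1.** *Let $\mathcal F$ be a δ-product configuration of polynomials of degree at most $d$, and let $r=\operatorname{trdeg}_{\mathbb C}\mathbb C(\mathcal F)$. Then*
$$r\le \frac{210\,d^6}{\delta},\qquad \dim\operatorname{span}\mathcal F\le\binom{r+d}{d}\le\Big(\frac{600\,d^5}{\delta}\Big)^d .$$

If all pairs are partners we may take $\delta=1/2$. Thus the theorems of [OS] and [GOS2] hold over $\mathbb C$ with $\lambda(d)=d^{O(d)}$, and with transcendence degree $O(d^6)$.

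**Theorem 2.** *For $0<\delta\le 1/3$, the largest possible value of $\dim\operatorname{span}\mathcal F$ is $\Theta(\delta^{-2})$ in each of these classes:*

1. *δ-radical configurations of irreducible quadratic polynomials, as in the statement of [PS];*
2. *δ-radical configurations of irreducible forms of degree at most two, as in [GOS1].*

So the bound $O(1/\delta)$ is false if either inhomogeneous quadratics or linear forms are allowed. When neither is allowed, we nearly prove it.

**Theorem 3.** *There is an absolute constant $C$ such that every δ-radical configuration of irreducible quadratic forms with $\delta m\ge2$ satisfies*
$$\dim\operatorname{span}\mathcal F\le \frac C\delta\Big(1+\frac{\log(1/\delta)}{\log(\delta m)}\Big).$$
*In particular, the dimension is $O(1/(\varepsilon\delta))$ if $m\ge\delta^{-1-\varepsilon}$ with $0<\varepsilon\le1$. For arbitrary $m$, it is $O\big(\delta^{-1}\log(1/\delta)/\log\log(1/\delta)\big)$ as $\delta\to0$.*

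For these two consequences, use the trivial bound $m$ when $\delta m<2$. For the second, use it also when $\delta m\le\sqrt{\log(1/\delta)}$. I do not know whether the extra factor can be removed when $m=\delta^{-1-o(1)}$.

### Method

We restrict the hypersurfaces to a generic plane and study how the resulting curves move when the plane moves. Each triple point gives a linear relation among the motions of three curves. Curves with well-spread triple points are controlled by a design-matrix rank bound. On any other curve, many partners cut out divisors supported on one small set. They then satisfy a multiplicative relation, which determines the curve up to finitely many choices.

Applying block design matrices to infinitesimal motions is an idea from the projective rigidity theorem of Dvir, Garg, Oliveira and Solymosi [DGOS].

## 2. Three lemmas

The first lemma is a variant of the block design-matrix bound of [DGOS]. We include a proof, which follows the scaling method of [BDWY, DSW, DGOS].

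**Lemma 4.** *Let $(U_i)$ be finitely many finite-dimensional subspaces of a vector space over a field of characteristic zero. For each $i$, fix a list consisting of $\kappa\ge1$ bases of $U_i$. Suppose that to each entry $u$ of the $i$-th list we assign a triple $\{i,j,k\}$ of distinct indices with $u\in U_j+U_k$. If every pair of distinct indices lies in at most $t$ of the assigned triples, counted with multiplicity, then*
$$\dim\sum_iU_i\le\frac t\kappa\sum_i\dim U_i .$$

*Proof.* Put $N=\sum\dim U_i$. Each entry $u$ gives a vector in the kernel of the sum map $\bigoplus U_i\to\sum U_i$. This vector is supported on the three assigned blocks and equals $u$ in block $i$. Call these vectors $a_r=(a_{ri})_i$, for $1\le r\le\kappa N$. It suffices to show that their span has codimension at most $tN/\kappa$ in $\bigoplus U_i$. After choosing coordinates in each block, we can embed the field generated by their entries into $\mathbb C$, so we work over $\mathbb C$.

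For a tuple $H=(H_i)$ of positive definite Hermitian matrices, let
$$\Phi(H)=\sum_r\log\Big(\sum_i a_{ri}^*H_ia_{ri}\Big)-\kappa\sum_i\log\det H_i .$$
For a basis $u_1,\dots,u_s$ of block $i$, Hadamard's inequality gives
$$\prod_\nu u_\nu^*H_iu_\nu\ge|\det(u_1,\dots,u_s)|^2\det H_i.$$
Applying this to all the listed bases shows that $\Phi$ is bounded below.

Choose $H$ with $\Phi(H)$ within $\eta>0$ of the infimum. Replace each $a_{ri}$ by $H_i^{1/2}a_{ri}$, and then scale each $a_r$ to length one. This preserves supports and rank. For the new vectors, $\Phi(I)=0$ and $\Phi\ge-\eta$ everywhere.

The matrices $M_i=\kappa^{-1}\sum_r a_{ri}a_{ri}^*$ are positive definite and have total trace $N$. The $\kappa N$ numbers $\sum_i a_{ri}^*M_i^{-1}a_{ri}$ have average $1$. By concavity of the logarithm,
$$-\eta\le\Phi\big((M_i^{-1})_i\big)\le\kappa\sum_i\log\det M_i .$$
Hence the $N$ eigenvalues of the $M_i$ satisfy $\sum(\lambda-1-\log\lambda)\le\eta/\kappa$. Therefore $M_i\to I$ as $\eta\to0$.

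Let $G=\kappa^{-1}\sum_r a_ra_r^*$. Its diagonal blocks are the $M_i$, and each off-diagonal block is a sum of at most $t$ nonzero terms. In the Frobenius norm, Cauchy–Schwarz gives
$$\sum_{i\ne j}\|G_{ij}\|^2\le\frac t{\kappa^2}\sum_r\sum_{i\ne j}|a_{ri}|^2|a_{rj}|^2\le\frac{tN}\kappa .$$
The codimension in question is $\dim\ker G\le\|G-I\|^2\le tN/\kappa+o(1)$. Let $\eta\to0$. ∎

The next lemma plays the role of the Latin squares used in [BDWY].

**Lemma 5.** *Let $I$ be a finite set with $|I|\ge3$. To each ordered pair $(i,j)$ of distinct elements one can assign $\tau(i,j)\in I\setminus\{i,j\}$ so that every two-element subset of $I$ lies in $\{i,j,\tau(i,j)\}$ for at most $14$ ordered pairs $(i,j)$.*

*Proof.* Identify $I$ with $\mathbb Z/|I|$. Let $\tau(i,j)$ be the first of $i+j$, $i+j+1$, $i+j+2$ that is outside $\{i,j\}$. A given ordered pair occurs once as $(i,j)$, at most three times as $(i,\tau(i,j))$, and at most three times as $(j,\tau(i,j))$. ∎

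**Lemma 6.** *Let $(X_i)$ and $(W_j)_{j\in J}$ be finite families of subspaces, with $\dim W_j\le w$. Let $q\ge1$ be an integer and let $b\ge q$. Suppose that each $i$ has a set $N_i\subseteq J$ of size at least $b$ such that $X_i\subseteq\sum_{j\in S}W_j$ for every $q$-element subset $S\subseteq N_i$. Then*
$$\dim\sum_iX_i\le 8qw|J|/b.$$

*Proof.* If $b\le4q$, the bound $w|J|$ suffices. Otherwise select each $j$ independently with probability $4q/b$, and let $W$ be the sum of the selected spaces. The number of selected elements of $N_i$ has mean $\mu\ge4q$ and variance at most $\mu$. By Chebyshev's inequality it is less than $q$ with probability at most $16/(9\mu)<1/2$. So $X_i\subseteq W$ with probability at least $1/2$.

Fix a basis of $\sum X_i$ contained in $\bigcup X_i$. In expectation, $W$ contains at least half of this basis, while $\mathbb E\dim W\le4qw|J|/b$. ∎

## 3. Proof of Theorem 1

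### 3.1 The generic plane section

By adding an unused variable, we may assume $n\ge2$. Let $F_1,\dots,F_m\in\mathbb C[x_0,\dots,x_n]$ be the homogenizations of the members of $\mathcal F$, and put $F_0=x_0$. These are pairwise non-proportional irreducible forms, of degrees $d_i\le d$. If $i,j\ge1$ are product partners, the Nullstellensatz gives
$$\prod_{k\in\{0,\dots,m\}\setminus\{i,j\}}F_k\in\sqrt{(F_i,F_j)}. \tag{1}$$
The factor $F_0$ accounts for the common zeros at infinity.

Let $\mathbf a,\mathbf b,\mathbf c$ be three vectors of $n+1$ independent indeterminates each, and let $L$ be an algebraic closure of $\mathbb C(\mathbf a,\mathbf b,\mathbf c)$. Define
$$f_i(y_1,y_2,y_3)=F_i(y_1\mathbf a+y_2\mathbf b+y_3\mathbf c),\qquad C_i=Z(f_i)\subset\mathbb P^2(L).$$
These curves have three properties.

- **(P1)** Each $f_i$ is irreducible over $L$. This is Bertini's theorem for the generic plane section of an irreducible hypersurface.
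- **(P2)** No point with $y_1y_2y_3=0$ lies on two of the curves, because a generic line misses the codimension-two set $Z(F_i,F_j)$. In particular the curves are distinct, and any two meet in at most $d^2$ points.
- **(P3)** If $i,j$ are partners, every point of $C_i\cap C_j$ lies on a third curve. This follows by substitution in (1).

Let $D:L\to\Omega_{L/\mathbb C}$ be the universal derivation. We use the standard characteristic-zero identity [E, §16.5]
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(z_1,\dots,z_s)=\dim_L\operatorname{span}_L(Dz_1,\dots,Dz_s).$$
In particular, $z$ is algebraic over $\mathbb C(z_1,\dots,z_s)$ exactly when $Dz$ lies in this span.

Normalize $f_i$ by setting $g_i=f_i/F_i(\mathbf a)=\sum_\alpha g_{i\alpha}y^\alpha$, so that the coefficient of $y_1^{d_i}$ is $1$. Put
$$U_i=\operatorname{span}_L\{Dg_{i\alpha}\}_\alpha .$$
Let $\widehat U_i$ be the span of the differentials of the coefficients of $f_i$. A ternary form of degree at most $d$ has at most $\binom{d+2}2$ coefficients, so $\dim U_i\le2d^2$ and $\dim\widehat U_i\le3d^2$. Also $\dim U_0\le 2$.

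The coefficient of $y_2^{d_i}$ in $g_i$ is $F_i(\mathbf b)/F_i(\mathbf a)$. If some members of $\mathcal F$ are algebraically independent, then so are their homogenizations. The corresponding quotients are then algebraically independent, even over $\mathbb C(\mathbf a)$. Thus
$$r\le\dim_L\sum_{i=0}^mU_i. \tag{2}$$

### 3.2 Relations among the spaces $U_i$

Represent each point $p\in\mathbb P^2(L)$ with its first nonzero coordinate equal to $1$. For $p\in C_i$, define
$$\omega_i(p)=\sum_\alpha p^\alpha\,Dg_{i\alpha}\in U_i.$$

**Lemma 7.**

*(a) If $p$ lies on three distinct curves $C_i,C_j,C_k$, then $\omega_i(p)\in U_j+U_k$.*

*(b) For any $d^2+1$ distinct points $p$ of $C_i$, the vectors $\omega_i(p)$ span $U_i$.*

*(c) Let $B\subset C_i$ have at most $d^2$ points. Let $S$ be a set of $d^3+1$ indices $j\neq i$, each satisfying $C_i\cap C_j\subseteq B$. Then $U_i\subseteq\sum_{j\in S}\widehat U_j$.*

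*Proof.* (a) Differentiating $g_i(p)=0$ gives
$$\omega_i(p)=-\sum_{\nu=1}^3\frac{\partial g_i}{\partial y_\nu}(p)\,Dp_\nu .$$
Since $C_j\cap C_k$ is finite, each $p_\nu$ is algebraic over the field generated over $\mathbb C$ by the coefficients of $g_j$ and $g_k$. Hence $Dp_\nu\in U_j+U_k$. Neither smoothness nor transversality is needed.

(b) Let $\lambda:U_i\to L$ be a linear functional that kills these vectors. The form $h=\sum_\alpha\lambda(Dg_{i\alpha})y^\alpha$ vanishes at more than $d_i^2$ points of the irreducible curve $C_i$. By Bézout's theorem it is a scalar multiple of $g_i$. Its coefficient of $y_1^{d_i}$ is $\lambda(D1)=0$. So $h=0$, and therefore $\lambda=0$.

(c) Let $\widetilde C_i$ be the normalization of $C_i$. At most $d$ points of $\widetilde C_i$ lie over each point of $C_i$. For $j\in S$, the form $f_j$ cuts out a divisor $E_j$ of degree $d_id_j$ on $\widetilde C_i$. All these divisors are supported on one set of at most $d^3$ points. So there are integers $e_j$, not all zero, with $\sum_{j\in S}e_jE_j=0$.

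Taking degrees gives $\sum e_jd_j=0$. Thus $\varphi=\prod f_j^{e_j}$ is a rational function on $\mathbb P^2$. Its pullback to $\widetilde C_i$ has no zeros or poles, so it equals a constant $\gamma\in L^\times$.

We claim that $\gamma\in\mathbb C$. Evaluate $\varphi$ at a point of $C_i\cap\{y_3=0\}$. By (P2), no $f_j$ with $j\in S$ vanishes there. This point is algebraic over $\mathbb C(\mathbf a,\mathbf b)$, and the forms $f_j(y_1,y_2,0)$ are defined over that field. So $\gamma$ is algebraic over $\mathbb C(\mathbf a,\mathbf b)$. Using the other two coordinate lines as well, we get
$$D\gamma\in\operatorname{span}(D\mathbf a,D\mathbf b)\cap\operatorname{span}(D\mathbf a,D\mathbf c)\cap\operatorname{span}(D\mathbf b,D\mathbf c)=0,$$
which proves the claim.

It follows that $g_i$ divides the form
$$\prod_{e_j>0}f_j^{e_j}-\gamma\prod_{e_j<0}f_j^{-e_j}.$$
This form is nonzero by unique factorization. Its coefficients lie in the field $K$ generated over $\mathbb C$ by the coefficients of the $f_j$, $j\in S$. Up to scalars, its irreducible factors are defined over the algebraic closure of $K$. Since one coefficient of $g_i$ is $1$, all its coefficients are algebraic over $K$. This gives (c). ∎

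### 3.3 The transcendence degree

If $\delta m<4d^3$, then $r\le m<4d^3/\delta$. So assume $\delta m\ge4d^3$, and put $\kappa=\lceil\delta m/(4d^2)\rceil$.

For a point $p$, let $I(p)=\{j: p\in C_j\}\subseteq\{0,\dots,m\}$. Fix $i\ge1$. A *ticket* of $i$ is a pair $(p,j)$ with $j\ne i$, $p\in C_i\cap C_j$ and $|I(p)|\ge3$.

Separately for each $i$, try to perform $\kappa$ rounds of the following operation. If at least $d^2+1$ distinct points still have unused tickets of $i$, choose some of these points whose vectors $\omega_i(p)$ form a basis of $U_i$, and use one ticket at each chosen point. Lemma 7(b) makes this possible, and a round uses at most $2d^2$ tickets. Call $i$ *spread* if all $\kappa$ rounds are completed, and *concentrated* otherwise.

**Concentrated indices.** Let $i$ be concentrated. When the process stops, the set $B$ of points with unused tickets has size at most $d^2$. At most $2d^2(\kappa-1)<\delta m/2$ tickets have been used. Hence at least $\delta m/2$ partners $j$ of $i$ occur in no used ticket of $i$.

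For such a $j$ and any $p\in C_i\cap C_j$, the pair $(p,j)$ is a ticket by (P3), and it is unused. Thus $C_i\cap C_j\subseteq B$. By Lemma 7(c), we may apply Lemma 6 with $q=d^3+1\le2d^3$, $w=3d^2$ and $b=\delta m/2$. The space
$$W=U_0+\sum_{i\text{ concentrated}}U_i$$
therefore has dimension at most $2+96d^5/\delta$.

**Spread indices.** Work modulo $W$, where only spread indices have nonzero spaces. Each round for a spread index $i$ gives a spanning set of the image of $U_i$, from which we keep a basis.

For each $p$ with $|I(p)|\ge3$, fix a map $\tau_p$ on $I(p)$ as in Lemma 5. To a vector $\omega_i(p)$ chosen with the ticket $(p,j)$, assign the triple $\{i,j,\tau_p(i,j)\}$. This is allowed by Lemma 7(a).

Two curves share at most $d^2$ points, and each ticket of each index is used at most once. So each pair of indices lies in at most $14d^2$ assigned triples. Lemma 4 gives
$$\dim\Big(\sum_i U_i\Big/W\Big)\le\frac{14d^2}{\kappa}\cdot2d^2m\le\frac{112d^6}{\delta}.$$
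Together with (2), this proves $r\le210d^6/\delta$.

### 3.4 The linear dimension

We use a standard reduction of variables; compare [BMS]. Choose $r$ algebraically independent members of $\mathcal F$. Their Jacobian has a nonzero $r\times r$ minor, say with respect to $x_1,\dots,x_r$. Substitute constants for the other variables so that this minor stays nonzero.

The resulting homomorphism $\mathbb C[\mathcal F]\to\mathbb C[x_1,\dots,x_r]$ has an image of transcendence degree $r$. Its source is a finitely generated domain of dimension $r$, so its kernel is zero. It therefore embeds $\operatorname{span}\mathcal F$ in the space of polynomials of degree at most $d$ in $r$ variables. Finally,
$$\binom{r+d}d\le\big(e(1+r/d)\big)^d\le(600d^5/\delta)^d.\qquad ∎$$

## 4. Lower bounds and proof of Theorem 2

The upper bounds in Theorem 2 are the case $d=2$ of Theorem 1.

**Irreducible quadratic polynomials.** Let $N=\lfloor2/\delta\rfloor$. For distinct $a,b\in\{1,\dots,N\}$, put
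$$q_{ab}=x_a-x_b+(a-b)x_ax_b=-q_{ba}.$$
The $m=\binom N2$ polynomials with $a<b$ are irreducible, since their homogenizations have rank three. They are linearly independent, since their quadratic monomials are distinct.

The equation $q_{ab}=0$ holds exactly when either $x_a=x_b=0$, or both are nonzero and $1/x_a-a=1/x_b-b$. Hence $q_{ab}=q_{ac}=0$ implies $q_{bc}=0$. Each member therefore has at least $2(N-2)\ge N-1\ge\delta m$ radical partners. The dimension is $\binom N2=\Omega(\delta^{-2})$.

**Forms of degree at most two.** Let $N=\lfloor1/\delta\rfloor\ge3$, and take the $m=N(N-1)$ forms
$$x_ax_b-z^2,\qquad x_a-x_b\qquad(a<b).$$
Let $c\notin\{a,b\}$. Both $x_ax_b-z^2$ and $x_a-x_b$ are radical partners of $\pm(x_a-x_c)$. The respective third members are $x_bx_c-z^2$ and $\pm(x_b-x_c)$. The same holds with $a$ and $b$ exchanged. So each member has at least $2(N-2)\ge\delta m$ partners, and the dimension is at least $\binom N2$. This proves Theorem 2. ∎

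The factor $1/\delta$ is also necessary in Theorem 3 and in the bound on $r$ in Theorem 1. Take $\lfloor1/(2\delta)\rfloor$ general pencils of forms of the required degree, in disjoint sets of variables. Choose the same number, at least three, of irreducible members from each. This gives arbitrarily large δ-radical configurations of transcendence degree $\Omega(1/\delta)$.

## 5. Proof of Theorem 3

For a quadratic form $P$, let $\operatorname{Lin}P$ be the smallest space $S$ of linear forms with $P\in\operatorname{Sym}^2S$. Its dimension is the usual matrix rank of $P$, and $P$ is irreducible exactly when its rank is at least $3$.

### 5.1 Four types of partners

We use Shpilka's structure theorem [Sh, Theorem 1.10]. It states that if $P,Q,T$ are quadratic forms with $T\in\sqrt{(P,Q)}$, then one of the following holds: $T\in\operatorname{span}(P,Q)$; a nontrivial linear combination of $P,Q$ is the square of a linear form; or $P,Q\in(x,y)$ for some linear forms $x,y$.

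The normal form in the last part of the next proof appears in [PS].

**Lemma 8.** *Let $P,Q,T$ be pairwise non-proportional irreducible quadratic forms with $T\in\sqrt{(P,Q)}$. Then at least one of the following holds:*

1. *$T\in\operatorname{span}(P,Q)$;*
2. *$\operatorname{span}(P,Q)$ contains a nonzero square;*
3. *$\operatorname{Lin}P\subseteq\operatorname{Lin}Q$ and $\operatorname{rank}Q\le4$;*
4. *$\operatorname{Lin}P\subseteq\operatorname{Lin}T$ and $\operatorname{rank}T=4$.*

*Moreover, for fixed $P$ and $T$, at most $12$ pencils $\operatorname{span}(P,Q)$ arise from forms $Q$ for which 1–3 all fail.*

*Proof.* Suppose 1–3 fail. The ideal $(P,Q)$ is a complete intersection of degree four, so it has no embedded primes. It is not radical, because $T\notin(P,Q)$. Hence some component has multiplicity at least two.

By the structure theorem, some component is linear. The degrees of the components, weighted by multiplicity, sum to four, so every multiple component is linear. Let $Z(x,y)$ be a multiple component, and write
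$$P=xa+yb,\qquad Q=xa'+yb'.$$
The gradients of $P$ and $Q$ are dependent along $Z(x,y)$, so $ab'-ba'\equiv0\pmod{(x,y)}$. By unique factorization, either the rows or the columns of $\begin{pmatrix}a&b\\a'&b'\end{pmatrix}$ are linearly dependent over $\mathbb C$ modulo $(x,y)$.

Suppose the rows are dependent. Then $\alpha P+\beta Q\in\mathbb C[x,y]$ for some $(\alpha,\beta)\ne0$, and irreducibility forces $\alpha\beta\ne0$. Also $x,y\in\operatorname{Lin}Q$. Otherwise $Q$ would be invariant under translation in some direction outside $Z(x,y)$, and so would vanish on a hyperplane. Thus 3 holds, a contradiction.

So the columns are dependent. After changing the basis $x,y$, we may assume $b,b'\in\operatorname{span}(x,y)$. Rescaling $P,Q$ and renaming $a$ gives
$$P=xa+y^2,\qquad Q=P+xu,$$
with $x,y,a$ independent. If $u\in\operatorname{span}(x,y,a)$, then $\operatorname{Lin}Q=\operatorname{Lin}P$ and 3 holds. Hence $x,y,a,u$ are independent.

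The ideal $(P,u)$ is then prime and contains $Q$, so it contains $T$. Since $T$ is irreducible, we can rescale it so that $T=P+uw$ for a linear form $w$. Since $T\in(x,y)$, we have $w=\mu x+\nu y$. Here $\nu\ne0$, because 1 fails. Thus
$$T=x(a+\mu u)+y(y+\nu u),$$
which gives 4.

Now fix $P$ and $T$, and count up to scalars. Their pencil has at most three reducible members, since a suitable $3\times3$ minor is a nonzero cubic on it. So there are at most six choices for the ordered pair $(u,w)$. The ideal $(x,y)$ is one of at most two minimal primes of $(P,w)$. Finally, $x$ is determined by the direction of the gradient of $P$ along $Z(x,y)$. This leaves at most $12$ choices for $\operatorname{span}(P,xu)=\operatorname{span}(P,Q)$. ∎

### 5.2 Graphs of square differences

Call two non-proportional irreducible quadratic forms $u,v$ *adjacent* if their span contains a nonzero square. Equivalently, $v=\lambda u+\ell^2$ for a nonzero scalar $\lambda$ and a nonzero linear form $\ell$. The function
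$$\varrho(u,v)=\min_{\lambda\ne0}\operatorname{rank}(v-\lambda u)$$
is symmetric, satisfies the triangle inequality, and equals $1$ on adjacent pairs.

A *square graph* is a finite bipartite graph whose edges join adjacent forms, and each of whose sides $A,B$ consists of pairwise non-proportional irreducible quadratic forms. A form may occur on both sides, in which case it counts as two vertices.

**Lemma 9.** *Consider a nonempty connected square graph in which $A$ is linearly independent, all degrees in $A$ are at least $3$, and all degrees in $B$ are at least $b$. If $\varrho(u,v)\le R$ for all vertices $u,v$, then $b\le332R$.*

*Proof.* Since $R\ge1$, we may assume $b\ge3$. Put $h=|A|/b\ge1$ and fix $o\in B$.

*A small connected set.* Start with $Y=\{o\}$. While some vertex of $B$ has graph distance at least $4$ from $Y$, add one at distance exactly $4$, and record a path of length $4$ joining it to $Y$. The members of $Y$ have disjoint neighbourhoods, so $|Y|\le h$.

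The recorded paths, together with $o$, form a connected set $\mathcal T$ of at most $4h-3$ vertices. Every vertex is within distance $3$ of $\mathcal T$. Hence
$$\sigma:=\max_v\varrho(o,v)\le\min(R,4h-1).$$
Put $s=3\sigma+1$. Then $s\le4R$ and $s+1\le12h$.

*Normalization.* We attach to each vertex $v$ a form $q_v$ of rank at most $s$.

- If $\operatorname{rank}o\le2\sigma+1$, let $q_v=v$.
- Otherwise, rescale each vertex so that $\operatorname{rank}(v-o)\le\sigma$, and let $q_v=v-o$. On an edge with $v=\lambda u+\ell^2$, the form $(1-\lambda)o=\lambda q_u-q_v+\ell^2$ has rank at most $2\sigma+1$. This forces $\lambda=1$.

In both cases, an edge relation $v=\lambda u+\ell^2$ gives $q_v=\lambda q_u+\ell^2$. Put $S_v=\operatorname{Lin}q_v$ and $W_v=\operatorname{Sym}^2S_v$. On an edge $uv$, either $S_v\subseteq S_u$, or $\ell\notin S_u$ and $S_v=S_u\oplus\mathbb C\ell$. In either case
$$\dim\big((W_u+W_v)/W_u\big)\le s. \tag{3}$$

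*Three neighbours suffice.* We claim that any three distinct neighbours $u_1,u_2,u_3$ of a vertex $v$ satisfy
$$W_v\subseteq W_{u_1}+W_{u_2}+W_{u_3}. \tag{4}$$
This is clear if some $S_{u_i}$ contains $S_v$. Otherwise write $v=\lambda_iu_i+\ell_i^2$. Each $S_{u_i}$ is then a hyperplane of $S_v$ that does not contain $\ell_i$.

These three hyperplanes are distinct. Suppose, say, that $S_{u_1}=S_{u_2}=S$. Then
$$(\ell_1-\ell_2)(\ell_1+\ell_2)=\lambda_2q_{u_2}-\lambda_1q_{u_1}\in\operatorname{Sym}^2S.$$
The product also equals $\lambda_2u_2-\lambda_1u_1$, so it is nonzero. Both factors therefore lie in $S$, which gives the contradiction $\ell_1\in S$.

Let $\phi$ be a linear functional on $W_v$ that kills all three $W_{u_i}$. The quadratic function $\ell\mapsto\phi(\ell^2)$ on $S_v$ vanishes on three distinct hyperplanes, so it is zero. Squares span $W_v$, so $\phi=0$. This proves (4).

*Counting.* Let $W=\sum_{v\in\mathcal T}W_v$. By (3),
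$$\dim W\le s(s+1)/2+4hs\le10hs,$$
and every $W_v$ has dimension at most $3s$ modulo $W$. By (4), Lemma 6 applies modulo $W$ with $J=A$, $q=3$ and $w=3s$. It gives
$$\dim\sum_{v\in B}W_v\le10hs+72s|A|/b=82hs.$$
Applying (4) at the vertices of $A$ shows that $A\subseteq\mathbb Co+\sum_{v\in B}W_v$. Since $A$ is independent, $bh=|A|\le83hs\le332hR$. ∎

**Proposition 10.** *Let $\mathcal F$ consist of $m$ pairwise non-proportional irreducible quadratic forms, and let $25\le k\le m$. The members of $\mathcal F$ that are adjacent to at least $k$ members span a space of dimension*
$$O\Big(\frac mk\cdot\frac{\log m}{\log k}\Big).$$

*Proof.* Choose a basis $A$ from among these members; we may assume it is nonempty. The square graph of all adjacencies between $A$ and a copy $B$ of $\mathcal F$ has at least $k|A|$ edges. Put
$$b=k|A|/m,\qquad t=\lfloor2\log m/\log k\rfloor+1.$$
It suffices to prove $b\le5312t$. Suppose instead that $b>5312t$.

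Repeatedly delete vertices of $A$ of degree less than $k/2$, and vertices of $B$ of degree less than $b/2$. This removes fewer than $k|A|/2+bm/2=k|A|$ edges. So a nonempty graph $G$ remains, with minimum degrees at least $k/2$ and $b/2$ on the respective sides.

Fix a vertex $P$ of $G$ on the $A$ side. Any two vertices in the ball of radius $2t$ about $P$ have $\varrho$-distance at most $4t$. Since $b/4>332\cdot4t$, Lemma 9 shows that every nonempty subgraph of this ball has an $A$-vertex of degree at most $2$, or a $B$-vertex of degree less than $b/4$. Deleting such vertices one at a time shows that the number of edges between any sets $X\subseteq A$ and $Y\subseteq B$ in the ball satisfies
$$e(X,Y)\le2|X|+\tfrac b4|Y|. \tag{5}$$

Let $A_j$ be the set of $A$-vertices of $G$ within distance $2j$ of $P$, and let $B_j$ be its neighbourhood in $G$. For $0\le j<t$, apply (5) to $(A_j,B_j)$ and to $(A_{j+1},B_j)$:
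$$\tfrac k2|A_j|\le2|A_j|+\tfrac b4|B_j|,\qquad \tfrac b2|B_j|\le2|A_{j+1}|+\tfrac b4|B_j|.$$
Together these give $|A_{j+1}|\ge(k/4-1)|A_j|\ge\sqrt k\,|A_j|$. Hence $m\ge|A_t|\ge k^{t/2}>m$, a contradiction. ∎

### 5.3 Completing the proof

If $\delta m<100$, the trivial bound $m$ suffices. So assume $\delta m\ge100$.

Call a partner $Q$ of $P$ *type 1* if $\operatorname{span}(P,Q)$ contains a third member of $\mathcal F$. For any other partner, fix a third member $T\in\sqrt{(P,Q)}$, and let the type be the number of the first case of Lemma 8 that holds. Let $\mathcal F_\nu$ be the set of members with at least $\delta m/4$ partners of type $\nu$. The four sets $\mathcal F_\nu$ cover $\mathcal F$.

**Type 2.** Apply Proposition 10 with $k=\delta m/4\ge\sqrt{\delta m}$. It gives
$$\dim\operatorname{span}\mathcal F_2=O\Big(\frac1\delta\cdot\frac{\log m}{\log(\delta m)}\Big).$$

**Types 3 and 4.** Distinct type 4 partners of $P$ span distinct pencils with $P$, since they are not of type 1. By Lemma 8, a given $T$ therefore serves at most $12$ of them.

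It follows that every $P\in\mathcal F_3\cup\mathcal F_4$ lies in $\operatorname{Sym}^2(\operatorname{Lin}H)$ for at least $\delta m/48$ members $H\in\mathcal F$ of rank at most $4$. Each such space has dimension at most $10$. Choose a basis from $\mathcal F_3\cup\mathcal F_4$ and count its incidences with these spaces. This gives
$$\dim\operatorname{span}(\mathcal F_3\cup\mathcal F_4)\le480/\delta.$$

**Type 1.** Work modulo $\operatorname{span}(\mathcal F_2\cup\mathcal F_3\cup\mathcal F_4)$, and let $U_P$ be the image of $\mathbb CP$. If $U_P\ne0$, then $P$ has at least $\kappa=\lceil\delta m/4\rceil$ partners of type 1.

For each pencil containing at least three members of $\mathcal F$, fix a map $\tau$ on those members as in Lemma 5. To each of $\kappa$ type 1 partners $Q$ of $P$, assign the triple $\{P,Q,\tau(P,Q)\}$. Then $P\in\operatorname{span}(Q,\tau(P,Q))$. Two distinct members lie in only one pencil, so Lemma 4 applies with $t=14$. The quotient therefore has dimension at most $14m/\kappa\le56/\delta$.

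Adding the three bounds, and using $\log m=\log(\delta m)+\log(1/\delta)$, proves Theorem 3. ∎

## References

- **[BDWY]** B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff. Fractional Sylvester–Gallai theorems. *PNAS* 110 (2013), 19213–19219. See also arXiv:1009.4375.
- **[BMS]** M. Beecken, J. Mittmann, N. Saxena. Algebraic independence and blackbox identity testing. *Information and Computation* 222 (2013), 2–19.
- **[DGOS]** Z. Dvir, A. Garg, R. Oliveira, J. Solymosi. Rank bounds for design matrices with block entries and geometric applications. *Discrete Analysis* (2018). arXiv:1610.08923.
- **[DSW]** Z. Dvir, S. Saraf, A. Wigderson. Improved rank bounds for design matrices and a new proof of Kelly's theorem. *Forum of Mathematics, Sigma* 2 (2014), e4.
- **[E]** D. Eisenbud. *Commutative Algebra with a View Toward Algebraic Geometry.* Springer, 1995.
- **[GOS1]** A. Garg, R. Oliveira, A. K. Sengupta. Robust radical Sylvester–Gallai theorem for quadratics. *SoCG 2022.* arXiv:2203.05532.
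- **[GOS2]** A. Garg, R. Oliveira, A. K. Sengupta. Uniform bounds on product Sylvester–Gallai configurations. *SoCG 2025.* ECCC TR25-037.
- **[Gu]** A. Gupta. Algebraic geometric techniques for depth-4 PIT & Sylvester–Gallai conjectures for varieties. ECCC TR14-130.
- **[OS]** R. Oliveira, A. K. Sengupta. Strong algebras and radical Sylvester–Gallai configurations. *STOC 2024.* arXiv:2310.03993.
- **[PS]** S. Peleg, A. Shpilka. Robust Sylvester–Gallai type theorem for quadratic polynomials. arXiv:2202.04932.
- **[Sh]** A. Shpilka. Sylvester–Gallai type theorems for quadratic polynomials. *Discrete Analysis* 2020:13.
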